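\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\U{{\cal U}}
\def\Z{{\cal Z}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\Pc{{\cal P}}
\def\pa{{\partial}}
\def\e{{\epsilon}}
\def\Ob{{\overline{\Omega}}}
\def\adj{{\operatorname{adj}}}
\def\QED{{\hfill{\bf QED}}}

\begin{document}

\title{Spherical means with centers on a hypersurface:\\ isometry, inversion and range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For spherical means with centers on a hyperplane, Bukhgeim and Kardakov (odd dimensions) and Narayanan and Rakesh (even dimensions) proved an isometry identity and an inversion formula for the associated wave trace, and described its range. We determine all hypersurfaces and densities for which this isometry or this inversion formula holds. The hypersurfaces are the zero sets of real zero polynomials, and they may be unbounded or singular. We characterize the range explicitly in $L^2$ for the nonsingular ones, for all the quadrics and plane curves among them, and for the determinantal ones. We also show that the boundary of a smooth convex body carries a weighted $L^2$ isometry, with an arbitrary smooth weight in space and time, if and only if it is an ellipsoid.
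\end{abstract}

\section{Introduction}

Throughout, $n>1$, $S$ is the unit sphere in $\R^n$, and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. We fix a nonempty open convex set $\Omega\subset\R^n$, $\Omega\ne\R^n$, and let $\D$ be the space of smooth functions on $\R^n$ with compact support in $\Ob$. For $f\in\D$ let $u$ solve
\[
u_{tt}-\Delta u=0,\qquad u(\cdot,0)=f,\quad u_t(\cdot,0)=0,
\]
and put $(\U f)(x,t)=u(x,t)$ for $x\notin\Omega$, $t>0$. Define a distribution on $\R$ by
\[
K=\pi^{(1-n)/2}\,\delta^{((n-1)/2)}\quad(n\text{ odd}),\qquad
K=\pi^{-n/2}(d/ds)^{n/2}s_+^{-1/2}\quad(n\text{ even}),
\]
so that $|\widehat K(\sigma)|^2=|\sigma/\pi|^{n-1}$. For a function $F(x,t)$ let $(\Z F)(x,s)=F(x,\sqrt s)/\sqrt s$ for $s>0$, and $(\Z F)(x,s)=0$ for $s\le0$. The classical solution formulas read
\begin{equation}\label{eq:sol}
(\Z\U f)(x,s)=\int K(s-|x-y|^2)f(y)\,dy .
\end{equation}
Thus $(\U f)(x,\cdot)$ carries the same information as the means of $f$ over the spheres centered at $x$.

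The filtered data is $F^\flat(x,v)=\int K(s-v)(\Z F)(x,s)\,ds$. For $F=\U f$, $v>0$ and $D=\frac1{2t}\pa_t$ this means
\[
F^\flat(x,v)=
\begin{cases}
(-\pi)^{(1-n)/2}\,D^{(n-1)/2}(F/t)\big|_{t=\sqrt v}, & n\text{ odd},\\[4pt]
\displaystyle 2(-\pi)^{-n/2}\int_{\sqrt v}^\infty\frac{t\,D^{n/2}(F/t)}{\sqrt{t^2-v}}\,dt, & n\text{ even}.
\end{cases}
\]
We describe the set of centers, together with a density on it, by a real measure $\mu$ on $\R^n\setminus\Omega$ satisfying
\begin{equation}\label{eq:growth}
\int(1+|x|)^{-n}\,d|\mu|(x)<\infty ,
\end{equation}
and we define the backprojection
\[
(\B_\mu F)(y,r)=\int F^\flat(x,|x-y|^2+r)\,d\mu(x),\qquad (y,r)\in\R^n\times\R .
\]
Our goal is to find the $\mu$ for which, with some continuous function $\rho$ on $\Omega$,
\begin{gather}
\int_\Omega|f|^2\rho\,dy=4\int\!\!\int_0^\infty\frac{|(\U f)(x,t)|^2}{t}\,dt\,d\mu(x),\label{eq:iso}\\
\rho(y)f(y)=2\,(\B_\mu\U f)(y,0),\qquad y\in\Omega,\label{eq:inv}
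\end{gather}
and then to describe the range of $\U$.

Call a real polynomial $p$ of degree $m\ge1$ a \emph{real zero polynomial for $\Omega$} if it has no repeated factors, has no zeros in $\Omega$, and for some $w\in\Omega$ all the polynomials $t\mapsto p(w+t\theta)$, $\theta\in S$, have only real zeros. Let $\Gamma=\{x\in\R^n: p(x)=0,\ \nabla p(x)\neq0\}$. No tangent hyperplane of $\Gamma$ meets $\Omega$ (see Section \ref{sec:one}), so we may let $\nu(x)$ be the unit normal pointing to the side which contains $\Omega$. For a real polynomial $h$ of degree less than $m$ put
\[
d\mu_h=\frac{h}{\pa_\nu p}\,dS\quad\text{on }\Gamma,\qquad \B_h=\B_{\mu_h}.
\]
We call $q\neq0$ an \emph{interlacer} if $\deg q<m$ and $\mu_q\ge0$. For any $e\in\Omega$ the polar $q_e=mp+(e-x)\cdot\nabla p$ is an interlacer, because the density of $\mu_{q_e}$ is the distance from $e$ to the tangent hyperplane.

Given an interlacer $q$, let $\Pc$ be the space of real polynomials $h$ of degree less than $m$ with $|h|\le C_h|q|$ on $\Gamma$. Let $X$ be the set of $(y,r)\in\R^{n+1}$ such that, for every $y'\in\Ob$, the affine function $x\mapsto|x-y|^2+r-|x-y'|^2$ takes both signs on $\Omega$. We single out two classes of real zero polynomials.
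\begin{enumerate}[(I)]
\item $p=P_0(\ell_0,\dots,\ell_k)$, where the $\ell_i$ are linearly independent affine functions and $P_0$ is a form of degree $m$ whose gradient does not vanish at any nonzero real zero of $P_0$.
\item $p=\det A(x)$, where $A$ is a real symmetric $m\times m$ matrix of affine functions, positive definite on $\Omega$.
\end{enumerate}
Class (I) contains every $p$ of degree at most two, and every $p$ whose homogenization has no real singular points. Class (II) contains the polynomials that define polyhedra. When $n=2$ it contains, up to a constant factor, every real zero polynomial, by the theorem of Helton and Vinnikov [HV07].

\begin{thm}\label{thm:one}
Suppose $p$ is a real zero polynomial for $\Omega$ and $q$ is an interlacer. Let $\mu=\mu_q$ and $\rho=q/p$. Then \eqref{eq:growth} holds and $\rho>0$ on $\Omega$.
\begin{enumerate}[(a)]
\item (Isometry) The identity \eqref{eq:iso} holds for all $f\in\D$. Hence $\U$ extends to an isometry from $L^2(\Omega,\rho\,dy)$ into ${\cal H}=L^2(\Gamma\times(0,\infty),4t^{-1}d\mu\,dt)$.
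\item (Inversion Formula) The formula \eqref{eq:inv} holds for all $f\in\D$, and the integral over $\Gamma$ converges absolutely.
\item (Range Characterization) If $F\in{\cal H}$ is in the range of the extended $\U$, then for all $h\in\Pc$
\begin{enumerate}[(i)]
\item $q(y)\,(\B_hF)(y,0)=h(y)\,(\B_qF)(y,0)$ for almost all $y\in\Omega$,
\item $\B_hF=0$ on $X$.
\end{enumerate}
Conversely, if $p$ is in class (I) or (II) and $q=q_e$, then every $F\in{\cal H}$ satisfying (i) and (ii) is in the range.
\end{enumerate}
\end{thm}

We show in Section \ref{sec:one} that for $F\in{\cal H}$ the distribution $\B_hF$ is locally square integrable and has a trace on $\Omega\times\{0\}$, so (i) and (ii) make sense.

For $\Omega=\{x_n>0\}$, $p=x_n$ and $q=1$, condition (i) is empty and $X=\{y_n<0,\ y_n^2+r<0\}$. Extending $f$ evenly in $x_n$ we recover the main theorem of [NR10]. For the ellipsoid $p=1-\sum x_j^2/a_j^2$ with $e=0$ we have $q=2$, the space $\Pc$ consists of the affine functions, and (i) says that
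\[
\int_\Gamma(x-y)\,F^\flat(x,|x-y|^2)\,d\mu(x)=0,\qquad y\in\Omega .
\]

The next theorem shows that parts (a) and (b) cannot be extended to any other hypersurface or density.

\begin{thm}\label{thm:two}
Let $\mu\ne0$ be a real measure on $\R^n\setminus\Omega$ satisfying \eqref{eq:growth}. Assume that $\mu$ is carried by a Borel set which meets almost every line through some point of $\Omega$ in finitely many points. Suppose that for some continuous $\rho$ either \eqref{eq:iso} or \eqref{eq:inv} holds for all $f\in C_0^\infty(\Omega)$. Then
\[
\mu=\mu_q,\qquad \rho=q/p,
\]
where $p$ is a real zero polynomial for $\Omega$, $q$ is coprime to $p$, and $\deg q<\deg p$. If $\mu$ is carried by $\pa\Omega$ then $\deg p\le2$.
\end{thm}

The assumption on the carrier holds for every hypersurface of finite area, and for the boundary of every convex set, smooth or not, bounded or not. If $\mu\geq0$, then \eqref{eq:growth} follows from \eqref{eq:iso}, and $q$ is an interlacer. Conversely, every $\mu_q$ satisfying \eqref{eq:growth} gives \eqref{eq:iso} and \eqref{eq:inv}, whatever its sign (Section \ref{sec:one}).

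The weight $1/t$ is not the only possible one, since the trace identities for the sphere in [FPR04] and [FHR07] have the weight $t$. One may therefore hope that other weights produce new surfaces. For smooth convex bodies they do not.

\begin{thm}\label{thm:three}
Suppose $\Omega$ is bounded and convex with $C^\infty$ boundary. Then $\Omega$ is an ellipsoid if and only if there are a smooth real function $\omega$ on $\pa\Omega\times(0,\infty)$ and a continuous function $\rho\not\equiv0$ on $\Omega$ such that
\begin{equation}\label{eq:general}
\int_\Omega|f|^2\rho\,dy=\int_{\pa\Omega}\int_0^\infty|(\U f)(x,t)|^2\,\omega(x,t)\,dt\,dS(x)
\end{equation}
for all $f\in C_0^\infty(\Omega)$, with the right side absolutely convergent.
\end{thm}

Two questions are left open. We do not prove the converse in Theorem \ref{thm:one}(c) outside the classes (I) and (II), or for general interlacers. There we have only the criterion valid for any isometry, $\|\U^*F\|=\|F\|$. We also do not treat general weights $\omega$ on unbounded or nonconvex hypersurfaces.

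The hyperplane was treated in [BK78] for odd $n$ and in [NR10] for even $n$, and we take the substitution $s=t^2$ from these papers. Inversion formulas are known for spheres [FPR04], [FHR07], for ellipsoids [Na12], [Pa12], [Ha14], and for some other quadrics [HP15]. The work closest to ours is that of Palamodov [Pa14]. He proved \eqref{eq:inv}, written in terms of spherical means, for compact nonsingular zero sets of real zero polynomials, which he calls oscillatory. He also noted that numerators $q$ of degree at most $m-2$ may be used, and that the formula has a self-adjoint form when $\mu_q$ is positive. So for compact nonsingular $\Gamma$, parts (a) and (b) of Theorem \ref{thm:one} are essentially his. So are the use of the polar and of the residue identity \eqref{eq:pf}, which goes back to Arnold's work on hyperbolic layers [Ar82]. Our proof of (a) and (b) also covers unbounded and singular $\Gamma$, with no regularization.

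The main new results are Theorem \ref{thm:one}(c) and Theorems \ref{thm:two} and \ref{thm:three}. For centers on a sphere the range is described in [FR06], [AKQ07] and [AAKS25], among others. The conditions we know of for other bounded domains involve the Dirichlet eigenfunctions or the solution of a boundary value problem, while (i) and (ii) involve only explicit integrals of the data. Agranovsky and Kunyansky [AK23] proved that a different formula, the universal backprojection formula, is exact on a smooth convex body only if the body is an ellipsoid. They asked for the largest class of hypersurfaces on which the other known formulas hold. Theorem \ref{thm:two} answers this for Palamodov's formula, with arbitrary densities allowed.

The proofs rest on a geometric reformulation of \eqref{eq:iso}. We say that $\mu$ is \emph{isotropic with factor $\rho$} if for every $w\in\Omega$ and every even continuous function $\phi$ on $S$
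\begin{equation}\label{eq:isotropy}
\int\phi\Big(\frac{x-w}{|x-w|}\Big)\frac{d\mu(x)}{|x-w|^n}=\frac{\rho(w)}2\int_S\phi\,d\theta .
\end{equation}

\begin{prop}\label{prop:iso}
Let $\mu$ be a real measure on $\R^n\setminus\Omega$ satisfying \eqref{eq:growth}.
\begin{enumerate}[(a)]
\item For $f\in\D$, the function $(\U f)^\flat(x,v)$ is continuous, and is $O((1+|x|)^{-n})$ uniformly in $v$.
\item If $\mu$ is isotropic with factor $\rho$, then \eqref{eq:iso} and \eqref{eq:inv} hold for all $f\in\D$, and $\B_\mu\U f=0$ on $X$ for all $f\in C_0^\infty(\Omega)$.
\item If \eqref{eq:iso} or \eqref{eq:inv} holds for all $f\in C_0^\infty(\Omega)$, then $\mu$ is isotropic with factor $\rho$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:conc}
For $w\in\Omega$ and $f\in C_0^\infty(\R^n)$ let $f_\e(y)=\e^{-n/2}f((y-w)/\e)$ and
\[
a_f(\theta)=\frac1{2(2\pi)^n}\int_\R|\lambda|^{n-1}|\hat f(\lambda\theta)|^2\,d\lambda .
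\]
Then, uniformly for $x\notin\Omega$,
\[
2|x-w|^n\int_0^\infty\frac{|(\U f_\e)(x,t)|^2}{t}\,dt\ \longrightarrow\ a_f\Big(\frac{x-w}{|x-w|}\Big)\qquad(\e\to0).
\]
Moreover $\int_Sa_f\,d\theta=\|f\|_{L^2}^2$, and the $a_f$ span a dense subspace of the even continuous functions on $S$.
\end{prop}

Theorems \ref{thm:one}, \ref{thm:two} and \ref{thm:three} are proved in Sections \ref{sec:one}, \ref{sec:two} and \ref{sec:three}. The two propositions are proved in Section \ref{sec:props}, which is independent of the others.

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Let $P(\xi_0,\xi')=\xi_0^m\,p(\xi'/\xi_0)$, and define the closed convex cone
\[
\Lambda=\{(b,c)\in\R^n\times\R:\ c\ge2w\cdot b\ \text{ for all }w\in\Omega\}.
\]
The real zero condition says that $P$ is hyperbolic with respect to $(1,w)$ for one $w\in\Omega$. We use three facts from G{\aa}rding's theory of hyperbolic polynomials [Ho83, Sections 8.7, 12.4, 12.5].
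\begin{enumerate}[(H1)]
\item $P$ is hyperbolic with respect to $(1,w)$ for every $w\in\Omega$.
\item If $\xi$ is a real zero of $P$ with $\nabla P(\xi)\ne0$, then $(1,w)\cdot\nabla P(\xi)\ne0$ for all $w\in\Omega$. In particular $(w-x)\cdot\nabla p(x)\ne0$ for $x\in\Gamma$.
\item The operator $P(\pa):=P(\pa_z,-\frac12\nabla_y)$ on $\R^n_y\times\R_z$ has fundamental solutions $E_\pm$ supported in $\pm\Lambda$.
\end{enumerate}

\subsection{Isometry and inversion}

Fix $w\in\Omega$. The singular zeros of $p$ form a set of dimension at most $n-2$. So by (H1) and (H2), for almost every $\theta\in S$ the polynomial $p(w+t\theta)$ has $m$ simple real zeros $t_j$, and the points $x_j=w+t_j\theta$ lie in $\Gamma$. Under radial projection from $w$ we have $d\theta=|x-w|^{-n}(w-x)\cdot\nu\,dS$. Hence
\begin{equation}\label{eq:area}
\int\frac{\phi(x)}{|x-w|^{n}}\,d\mu_h(x)=\frac12\int_S\sum_{j=1}^m\gamma_j\,\phi(x_j)\,d\theta,\qquad
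\gamma_j=\frac{h(x_j)}{(w-x_j)\cdot\nabla p(x_j)},
\end{equation}
whenever the integrand on the left is nonnegative or integrable. Since $\deg h<m$, partial fractions give
\begin{equation}\label{eq:pf}
\frac hp(w+t\theta)=\sum_{j=1}^m\frac{\gamma_j}{1-t/t_j},\qquad\text{so}\qquad\sum_{j=1}^m\gamma_j=\frac{h(w)}{p(w)} .
\end{equation}
Taking $h=q$ and $\phi=1$ shows that $\mu_q$ satisfies \eqref{eq:growth}. It also shows that $\rho(w)>0$, since otherwise $\mu_q=0$ and then $q=0$ by \eqref{eq:pf}. By \eqref{eq:area} and \eqref{eq:pf}, every $\mu_h$ which satisfies \eqref{eq:growth} is isotropic with factor $h/p$. This applies to all $h\in\Pc$. Parts (a) and (b) now follow from Proposition \ref{prop:iso}.

\subsection{Backprojection of $L^2$ data}

For $g\in C_0^\infty(\R^{n+1})$ define
\[
(Tg)(x,s)=\int K(s-|x|^2-z+2x\cdot y)\,g(y,z)\,dy\,dz .
\]
Its Fourier transform in $s$ is $\widehat K(\sigma)e^{-i\sigma|x|^2}\hat g(-2\sigma x,\sigma)$. Hence $\int|Tg|^2ds\le C(1+|x|)^{-n}$, where $C^{1/2}$ is a Schwartz seminorm of $g$. For $G\in L^2(\Gamma\times\R,d\mu\,ds)$ and $h\in\Pc$ we may therefore define a tempered distribution $W_h$ by
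\[
\langle W_h,g\rangle=\int\!\!\int G\;Tg\;ds\,d\mu_h .
\]
When $G=\Z F$ we have $(\B_hF)(y,r)=W_h(y,|y|^2+r)$ for $F\in\U\D$, and we take this as the definition for $F\in{\cal H}$. We need three properties of the $W_h$.

First, \emph{if $W_q=0$ then $G=0$}. Indeed $\hat g(-2\sigma x,\sigma)$, for $g$ in the Schwartz class, can be any function in $C_0^\infty(\R^n\times(\R\setminus0))$.

Second, \emph{$W_h\in L^2_{loc}(\R^{n+1})$, and $r\mapsto W_h(y,|y|^2+r)$ is continuous with values in $L^2(\Omega,dy/\rho)$}. For $\phi\in C_0^\infty(\Omega)$, part (a) gives
\begin{equation}\label{eq:trace}
\Big|\int\!\!\int G(x,s+r)\,(\Z\U\phi)(x,s)\,ds\,d\mu_h\Big|\le C\|G\|\,\|\phi\|_{L^2(\Omega,\rho\,dy)} .
\end{equation}
This functional of $\phi$ is an element of $L^2(\Omega,dy/\rho)$ which depends continuously on $r$. Testing with $g(y,|y|^2+r)=\phi(y)\chi(r)$ identifies it with $W_h(y,|y|^2+r)$. So $W_h$ is locally square integrable on $\Omega\times\R$. Translating $W_h$ by $(b,c)$ amounts to replacing $G$ by $G(x,s+c-2x\cdot b)$, which has the same norm. Thus $W_h$ is locally square integrable everywhere.

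Third, to an affine function $\ell(x)=\alpha+\eta\cdot x$ associate $\pa_\ell=\alpha\pa_z-\frac12\eta\cdot\nabla_y$. Then $T(\pa_\ell g)=\ell(x)\,\pa_sTg$. Hence, for affine $\ell_i$ and $h_i\in\Pc$,
\begin{equation}\label{eq:system}
\sum\ell_ih_i=0\ \text{ on }\Gamma\quad\Longrightarrow\quad\sum\pa_{\ell_i}W_{h_i}=0 .
\end{equation}

\subsection{The range}

For $f\in C_0^\infty(\Omega)$ and $h\in\Pc$, Proposition \ref{prop:iso} applied to $\mu_h$ gives
\begin{equation}\label{eq:Bh}
(\B_h\U f)(\cdot,0)=\frac{h}{2p}\,f\ \text{ on }\Omega,\qquad\B_h\U f=0\ \text{ on }X .
\end{equation}
By continuity \eqref{eq:Bh} holds for all $f\in L^2(\Omega,\rho\,dy)$. (The set $X$ is open, as we see in Step 1.) So (i) and (ii) are necessary.

Now let $F\in{\cal H}$ satisfy (i) and (ii). By \eqref{eq:trace}, the function $f=2(\B_qF)(\cdot,0)/\rho$ is in $L^2(\Omega,\rho\,dy)$. Let $G=\Z(F-\U f)$. By \eqref{eq:Bh}, for every $h\in\Pc$ the function $W_h(y,|y|^2+r)$ vanishes on $\Omega\times\{0\}$ and on $X$. It is enough to prove that $W_q=0$, for then $F=\U f$.

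\medskip\noindent{\it Step 1: geometry.} Let $\Sigma=\{(y,|y|^2):y\in\Ob\}$ and $J^\pm=\Sigma\pm\Lambda$. We have $(y,|y|^2+r)\in(y',|y'|^2)\pm\Lambda$ exactly when
\begin{equation}\label{eq:causal}
\pm\big(|x-y|^2+r-|x-y'|^2\big)\ge0\qquad\text{for all }x\in\Ob .
\end{equation}
So, in the coordinates $(y,r)$, the set $X$ is the complement of $J^+\cup J^-$.

We claim that addition is a proper map on $\Sigma\times(\pm\Lambda)\times(\pm\Lambda)$. Fix $w\in\Omega$. The function $z-2w\cdot y$ is bounded below by a positive multiple of $|(y,z)|$ on $\Lambda$, and it equals $|y-w|^2-|w|^2$ on $\Sigma$. This proves the claim for the plus sign. For the minus sign, taking $x=y'$ in \eqref{eq:causal} gives $|y'-y|^2\le-r$. This bounds $y'$, and then both elements of $\Lambda$. It follows that $J^\pm$ is closed and that addition is proper on $J^\pm\times(\pm\Lambda)$.

The same inequality shows that no two distinct points of $\Sigma$ differ by an element of $\Lambda$. Hence $J^+\cap J^-=\Sigma$. Finally, taking $x=y$ or $x=y'$ in \eqref{eq:causal} shows that over $\Omega$ the set $J^\pm$ is $\{\pm r\ge0\}$.

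\medskip\noindent{\it Step 2: splitting.} Let $W_h^\pm$ be $W_h$ multiplied by the characteristic function of $J^\pm$, so that $W_h=W_h^++W_h^-$. We claim that the $W_h^\pm$ also satisfy \eqref{eq:system}.

Given a relation as in \eqref{eq:system}, let $V=\sum\pa_{\ell_i}W^+_{h_i}$. Near a point outside $\Sigma$, either $W_h^+=0$ for all $h$ or $W_h^+=W_h$ for all $h$, so $V=0$ there. Over $\Omega$, $W_h^+$ is the limit of $\chi(r/\e)W_h$, where $\chi$ is smooth, zero for $r\le0$ and one for $r\ge1$. The terms containing $\e^{-1}\chi'(r/\e)W_h$ tend to zero in $L^1_{loc}$, because $W_h$ is continuous in $r$ with zero trace at $r=0$. So $V=0$ over $\Omega$ as well.

Thus $V$ is supported on $\{(y,|y|^2):y\in\pa\Omega\}$. This subset of $\R^{n+1}$ has locally finite $(n-1)$-dimensional measure, so it has zero $H^1$ capacity [EG92, Section 4.7]. That is, for each compact piece of it there are test functions $\chi_k$, equal to one near that piece, with $\chi_k\to0$ in $H^1$. Since $V\in H^{-1}_{loc}$, we get $\langle V,g\rangle=\langle V,\chi_kg\rangle\to0$ for every test function $g$. This proves the claim for $W_h^+$, and hence for $W_h^-$.

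\medskip\noindent{\it Step 3: $P(\pa)W_q^\pm=0$.} Suppose $p$ is in class (I). Then $q_e=Q(\ell_0,\dots,\ell_k)$, where $Q=\sum\ell_i(e)\,\pa_iP_0$. By (H2), $Q$ does not vanish at any nonzero real zero of $P_0$. By homogeneity, $\Pc$ contains every form of degree $m-1$ in the $\ell_i$. For a monomial $M$ of degree $m-2$ in the $\ell_i$, \eqref{eq:system} gives $\pa_{\ell_i}W^\pm_{\ell_jM}=\pa_{\ell_j}W^\pm_{\ell_iM}$. Exchanging one factor at a time, we obtain
\[
H(\pa)W^\pm_{H'}=H'(\pa)W^\pm_H
\]
for all forms $H,H'$ of degree $m-1$ in the $\ell_i$, where $H(\pa)=H(\pa_{\ell_0},\dots,\pa_{\ell_k})$. Write $p=\sum\ell_iH_i$ with such forms $H_i$. Using \eqref{eq:system} once more,
\[
P(\pa)W_q^\pm=\sum\pa_{\ell_i}H_i(\pa)W_q^\pm=Q(\pa)\sum\pa_{\ell_i}W^\pm_{H_i}=0 .
\]

Suppose $p$ is in class (II). Then $q_e=\operatorname{tr}(A(e)\,\adj A(x))$. On $\Gamma$ the matrix $\adj A$ has the form $\pm vv^T$, so $|q_e|\ge c|v|^2$, and the entries $h_{ij}$ of $\adj A$ lie in $\Pc$. Since $A\,\adj A=0$ on $\Gamma$, \eqref{eq:system} shows that the matrix of operators $(\pa_{A_{ij}})$ annihilates the matrix $(W^\pm_{h_{ij}})$. Its determinant $P(\pa)$ therefore annihilates every $W^\pm_{h_{ij}}$, and hence $W_q^\pm$.

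\medskip
By Step 1 the convolution $E_\pm*W_q^\pm$ is defined, and $W_q^\pm=E_\pm*P(\pa)W_q^\pm=0$. So $W_q=0$, which proves (c). \QED

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

By Proposition \ref{prop:iso}, $\mu$ is isotropic. Taking $\phi=1$ in \eqref{eq:isotropy} shows that $\rho$ is real analytic on $\Omega$. Write $\rho(w+t\theta)=\sum_jc_j(w,\theta)t^j$, where $c_j=(\theta\cdot\nabla)^j\rho(w)/j!$ is a form of degree $j$ in $\theta$.

Let $\psi$ be smooth on $\R^n\setminus0$ and positively homogeneous of degree $-n-j$, with $\psi(-x)=(-1)^j\psi(x)$. We claim that
\begin{equation}\label{eq:moments}
\int\psi(x-w)\,d\mu(x)=\frac12\int_S\psi(\theta)\,c_j(w,\theta)\,d\theta .
\end{equation}
For $j=0$ this is \eqref{eq:isotropy}. For $j>0$, Euler's identity gives $\psi=-j^{-1}\sum\pa_i(x_i\psi)$. So the left side equals $j^{-1}\sum\pa_{w_i}\int(x_i\psi)(x-w)\,d\mu$, and the claim follows by induction.

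Fix $w\in\Omega$ and a half $S_+$ of $S$ containing one point from each antipodal pair. Write $x=w+\theta/\tau$ with $\theta\in S_+$. For $x\notin\Omega$, $\tau$ lies in a bounded interval $I$ and $\tau\neq0$. Let $\lambda$ be the finite measure $|x-w|^{-n}d\mu$ written in the variables $(\theta,\tau)$. Then \eqref{eq:moments} says that
\[
\int\psi(\theta)\,\tau^j\,d\lambda=\int_{S_+}\psi\,c_j\,d\theta ,
\]
and this extends to all bounded Borel $\psi$. Polynomials are dense in $C(I)$, so $\lambda$ vanishes on $N\times I$ for every null set $N\subset S_+$. Hence $\lambda$ disintegrates as $d\lambda_\theta(\tau)\,d\theta$. For almost every $\theta$, the measure $\lambda_\theta$ has moments $c_j(w,\theta)$ and is carried by those $\tau\ne0$ for which $w+\theta/\tau$ lies in the carrier of $\mu$. For such $\theta$ and small $t$,
\begin{equation}\label{eq:cauchy}
\rho(w+t\theta)=\int\frac{d\lambda_\theta(\tau)}{1-t\tau}.
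\end{equation}
In particular $\rho\not\equiv0$, because $\mu\ne0$.

We show next that $\rho$ is rational, using Kronecker's criterion. Take for $w$ the point in the hypothesis. There is an integer $k$ such that $\lambda_\theta$ consists of at most $k$ atoms for a set of $\theta$ of positive measure. On this set all minors of order $k+1$ of the Hankel matrix $(c_{i+j})_{i,j\geq0}$ vanish. These minors are forms in $\theta$, so they vanish identically. Hence there are polynomials $b_0(\theta),\dots,b_k(\theta)$, not all zero, with $\sum_jb_jc_{i+j}=0$ for all $i\ge0$. This means that
\[
\Big(\sum_{j=0}^kb_j(\theta)\,t^{k-j}\Big)\,\rho(w+t\theta)
\]
is a polynomial in $(t,\theta)$. Fixing $t\ne0$ so that the first factor is not the zero polynomial, we see that $\rho$ is rational near $w$, and hence on $\Omega$. Write $\rho=q/p$ with $p,q$ real and coprime, and let $m=\deg p$.

Now take any $w\in\Omega$ with $p(w)\ne0$. For almost every $\theta$, the polynomials $p(w+t\theta)$ and $q(w+t\theta)$ are coprime and have the same degrees as $p$ and $q$. The right side of \eqref{eq:cauchy} is holomorphic for nonreal $t$, and it is $O(|t|/|\operatorname{Im}t|)$. It tends to zero as $t\to i\infty$, because $\lambda_\theta$ has no mass at $0$. Therefore $\deg q<m$, and the zeros $t_j$ of $p(w+t\theta)$ are real and simple. Comparing moments in \eqref{eq:cauchy} with the partial fraction expansion \eqref{eq:pf}, we find
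\begin{equation}\label{eq:atoms}
\lambda_\theta=\sum_{j=1}^m\frac{q(x_j)}{(w-x_j)\cdot\nabla p(x_j)}\;\delta_{1/t_j},\qquad x_j=w+t_j\theta .
\end{equation}
All these masses are nonzero, so the $x_j$ lie outside $\Omega$. By Hurwitz's theorem, $p(w+t\theta)$ has only real zeros for every $\theta$, and $p$ has no zeros in $\Omega$. Since the $t_j$ are simple, $p$ has no repeated factors. So $p$ is a real zero polynomial for $\Omega$, and \eqref{eq:atoms} and \eqref{eq:area} give $\mu=\mu_q$.

Finally, if $\mu$ is carried by $\pa\Omega$, then for almost every $\theta$ the $m$ points $x_j$ lie on $\pa\Omega$. A line through $w$ meets $\pa\Omega$ at most twice, so $m\le2$. \QED

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

Ellipsoids have the stated property by Theorem \ref{thm:one}. For the converse assume \eqref{eq:general}, and put $g=t\omega/4$.

\subsection{Reduction to an equation on chords}

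Apply \eqref{eq:general} to the functions $f_\e$ of Proposition \ref{prop:conc}. Fix $\delta>0$ and let $\e$ be small. By \eqref{eq:sol}, on the set $|t-|x-w||\ge\delta$ the function $\U f_\e$ vanishes, unless $n$ is even and $t>|x-w|$. In that case $|\U f_\e|\le C_\delta\,\e^{n/2}t^{-n}$. When $n$ is even, a fixed nonzero $f_0\ge0$ has $|\U f_0|\ge ct^{-n}$ for large $t$. So the absolute convergence in \eqref{eq:general} implies that $|g|\,t^{-2n-1}$ is integrable on $\pa\Omega\times(1,\infty)$. Hence only the times near $|x-w|$ contribute as $\e\to0$.

Proposition \ref{prop:conc} now shows that \eqref{eq:isotropy} holds at $w$ for the measure $g(x,|x-w|)\,dS$. Changing variables by radial projection, we obtain the following. If a chord with direction $\theta$, endpoints $a,b$ and length $L$ passes through $w\in\Omega$, and $t=|w-a|$, then
\begin{equation}\label{eq:chord}
\frac{g(a,t)}{t\,|\theta\cdot\nu(a)|}+\frac{g(b,L-t)}{(L-t)\,|\theta\cdot\nu(b)|}=\rho(w).
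\end{equation}

Choose $w_0$ with $\rho(w_0)\ne0$. Every section of $\Omega$ by a two-dimensional plane through $w_0$ satisfies an equation of the form \eqref{eq:chord}, with $g$ divided by the length of the projection of $\nu$ on the plane. Suppose all these sections are ellipses. For $\xi\neq0$ let $t_\pm(\xi)$ be the two values of $t$ with $w_0+t\xi\in\pa\Omega$. Then $1/t_++1/t_-$ is linear, and $1/(t_+t_-)$ is quadratic, on every plane through the origin. They are therefore linear and quadratic on $\R^n$, and $\Omega$ is an ellipsoid. So it suffices to show, for $n=2$, that \eqref{eq:chord} with $\rho\not\equiv0$ forces $\pa\Omega$ to be an ellipse.

\subsection{The solutions form a finite dimensional space}

Orient $\pa\Omega$ counterclockwise. Let $\kappa\geq0$ be its curvature, and write $g'$ for the derivative with respect to arc length. For $a\in\pa\Omega$ and $\beta\in(0,\pi)$, consider the chord which leaves $a$ at the angle $\beta$ to the tangent. Let $b$ be its other endpoint, $L$ its length, and $\alpha\in(0,\pi)$ the angle from the chord to the tangent at $b$. These are smooth functions of $(a,\beta)$. The denominators in \eqref{eq:chord} are $t\sin\beta$ and $t^*\sin\alpha$, where $t^*=L-t$.

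Rotate the chord about $w$ through an angle $d\vartheta$. Then
\begin{align*}
da&=\frac{t\,d\vartheta}{\sin\beta},& dt&=-\cos\beta\,da,& d\beta&=d\vartheta-\kappa(a)\,da,\\
db&=\frac{t^*d\vartheta}{\sin\alpha},& dt^*&=\cos\alpha\,db,& d\alpha&=\kappa(b)\,db-d\vartheta .
\end{align*}
So the left side of \eqref{eq:chord} depends only on $w$ if and only if, for $0<t<L$,
\begin{equation}\label{eq:R}
\frac{(g'-g_t\cos\beta+\kappa g\cot\beta)(a,t)}{\sin^2\beta}+\frac{(g'+g_t\cos\alpha-\kappa g\cot\alpha)(b,L-t)}{\sin^2\alpha}=0 .
\end{equation}
Now fix $a$ and $t$, and vary $\beta$. The same differentiation, applied to a rotation about $a$, shows that the second term of \eqref{eq:R} is the $\beta$-derivative of $g(b,L-t)/(L\sin\alpha)$. Integrating, on any interval of $\beta$ where $L>t$ we have
\begin{equation}\label{eq:star}
\frac{g(b,L-t)}{L\sin\alpha}=\frac{\kappa(a)\,g(a,t)}{2\sin^2\beta}+g'(a,t)\cot\beta-\frac{g_t(a,t)}{\sin\beta}+C(a,t).
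\end{equation}
The functions $\sin^{-2}\beta$, $\cot\beta$, $1/\sin\beta$ and $1$ are linearly independent on every interval. Evaluating \eqref{eq:star} at four suitable angles gives the following.

\begin{quote}
$(*)$ Let $t_0\ge0$, and suppose $L(a_0,\beta)>t_0$ on an interval of $\beta$. Then there are $\beta_1,\dots,\beta_4$ in this interval such that, near $(a_0,t_0)$, both $g'$ and $g_t$ are linear combinations of the four values $g(b(a,\beta_i),L(a,\beta_i)-t)$. The coefficients are smooth and do not depend on $g$.
\end{quote}

With $t_0=0$, this shows that $g$ is smooth up to $t=0$. Let $R(a)=\max_{x\in\pa\Omega}|x-a|$ and ${\cal O}=\{(a,t):0\le t<R(a)\}$. Let ${\cal V}$ be the space of smooth complex solutions of \eqref{eq:R} on ${\cal O}$. It is nonzero, since it contains $g$.

From every $a$ there is a chord with $L<R(b)$, since $L=R(b)$ forces the chord to be normal at $a$. By compactness there is a $\delta>0$ such that from every $a$ there is a chord with $\delta<L<R(b)-\delta$. Consequently, for every $(a_0,t_0)\in{\cal O}$ there is a chord from $a_0$ with
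\[
0<L-t_0<R(b)-\delta .
\]
Indeed, for $t_0\le\delta$ we use the chord just found, and for $t_0>\delta$ any chord longer than $t_0$ will do.

Let ${\cal O}_\delta=\{0\le t\le R(a)-\delta\}$. By $(*)$, the first derivatives of an element of ${\cal V}$ are bounded, on each compact subset of ${\cal O}$, by a constant times its supremum on ${\cal O}_\delta$. This supremum is therefore a norm on ${\cal V}$, and its unit ball is totally bounded by the Arzel\`a--Ascoli theorem. So ${\cal V}$ is finite dimensional.

Differentiating \eqref{eq:R} twice in $t$ shows that $\pa_t^2$ maps ${\cal V}$ into itself. We may thus replace $g$ by a nonzero eigenvector,
\[
g(a,t)=G(a)\cosh\lambda t+H(a)\,\frac{\sinh\lambda t}{\lambda},\qquad\lambda\in\C,
\]
which is read as $G+Ht$ when $\lambda=0$. By analyticity in $t$, the equations \eqref{eq:R} and \eqref{eq:star} now hold for all $\beta\in(0,\pi)$ and all real $t$.

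\subsection{The curve is an ellipse}

Fix an open arc $\gamma$ of $\pa\Omega$ on which $\kappa>0$. For $a\in\gamma$ we have $\sin^2\beta/(L\sin\alpha)\to\kappa(a)/2$ as $\beta\to0$. So \eqref{eq:star} gives $g(a,-t)=g(a,t)$, that is, $H=0$ on $\gamma$. Note also that for every $a\in\pa\Omega$ there is an interval of $\beta$ on which $b\in\gamma$.

\medskip\noindent{\it The case $\lambda\ne0$ does not occur.} If $G$ vanished on $\gamma$, then \eqref{eq:star} with $b\in\gamma$ would give $g'=0$ everywhere, and so $g=0$. Hence $G$ has no zeros on some closed subarc of $\gamma$, with endpoints $a_1\ne a_2$. Let $a$ be $a_1$ or $a_2$, and let $b$ be in the interior of this subarc. Comparing the coefficients of $e^{\pm\lambda t}$ in \eqref{eq:star}, we get
\[
\frac{G(b)\,e^{\mp\lambda L}}{L\sin\alpha}=\frac{\kappa(a)G(a)}{2\sin^2\beta}+G'(a)\cot\beta\mp\frac{\lambda G(a)}{\sin\beta}+C_\pm(a).
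\]
Dividing one equation by the other shows that $e^{2\lambda L}$ is a rational function of $\sin\beta$ and $\cos\beta$. In particular $L$ is analytic in $\beta$, so the open subarc is an analytic curve.

Let $L_i=|b-a_i|$. We have just shown that $e^{2\lambda L_i}$ is a rational function of $L_i$ and the two coordinates of $b$. So the four functions $L_i$, $e^{2\lambda L_i}$ are algebraic over the field generated by these two coordinates. We now use Ax's theorem [Ax71, Theorem 3]: if two analytic functions $y_1,y_2$ on an interval are linearly independent over ${\mathbb Q}$ modulo constants, then $\C(y_1,y_2,e^{y_1},e^{y_2})$ has transcendence degree at least three over $\C$. It follows that $n_1L_1+n_2L_2$ is constant on the subarc, for some integers $n_1,n_2$ which are not both zero. Letting $b$ tend to $a_1$ and to $a_2$ gives $n_1=n_2$, and then $L_1+L_2=|a_1-a_2|$. So the subarc is straight, which contradicts $\kappa>0$.

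\medskip\noindent{\it The case $\lambda=0$.} The coefficient of $t$ in \eqref{eq:star} gives
\[
-\frac{H(b)}{L\sin\alpha}=\frac{\kappa(a)H(a)}{2\sin^2\beta}+H'(a)\cot\beta+C_1(a).
\]
Taking $b\in\gamma$, we find $H'=0$ everywhere, so $H=0$. Thus $g=G(a)$, and by taking the real or imaginary part we may assume that $G$ is real and not identically zero. By \eqref{eq:R}, the left side of \eqref{eq:chord} for this $g$ depends only on $w$. This says that the measure $G\,dS$ on $\pa\Omega$ is isotropic. By Proposition \ref{prop:iso} and Theorem \ref{thm:two}, $G\,dS=\mu_q$ for a real zero polynomial $p$ of degree at most two, and $\Gamma\subset\pa\Omega$. Since $\Gamma$ is bounded it is an ellipse, and it coincides with $\pa\Omega$. \QED

\section{Proof of Propositions \ref{prop:iso} and \ref{prop:conc}}\label{sec:props}

For $f\in\D$ and $x\notin\Omega$ let $\tilde f(x,\sigma)=\int e^{-i\sigma|x-y|^2}f(y)\,dy$. Since $f$ vanishes to infinite order at $x$, we may integrate by parts repeatedly along the vector field $|y-x|^{-2}(y-x)$. This gives
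\[
|\tilde f(x,\sigma)|\le C_N\big(1+|\sigma|(1+|x|)\big)^{-N}
\]
for every $N$, uniformly in $x\notin\Omega$. By \eqref{eq:sol}, the Fourier transform of $\Z\U f$ in $s$ is $\widehat K\tilde f$. Hence
\begin{equation}\label{eq:flat}
(\U f)^\flat(x,v)=\frac1{2\pi^n}\int_\R|\sigma|^{n-1}\tilde f(x,\sigma)\,e^{i\sigma v}\,d\sigma ,
\end{equation}
which proves Proposition \ref{prop:iso}(a). By Plancherel's theorem, for $f_1,f_2\in\D$,
\begin{equation}\label{eq:planch}
2\int_0^\infty\U f_1\,\overline{\U f_2}\;\frac{dt}t=\frac1{2\pi^n}\int_\R|\sigma|^{n-1}\tilde f_1\overline{\tilde f_2}\,d\sigma=\int(\U f_1)^\flat(x,|x-y|^2)\,\overline{f_2(y)}\,dy .
\end{equation}
Integrate this against $\mu$ and use polarization. It follows that \eqref{eq:iso} and \eqref{eq:inv} are equivalent, both on $C_0^\infty(\Omega)$ and on $\D$.

Let $\Phi(w,b)\in C_0^\infty(\R^n\times\R^n)$ be supported in $\Ob\times\R^n$, and let $\widehat\Phi$ be its Fourier transform in $b$. For $x\notin\Omega$ define
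\[
I_\Phi(x)=\frac1{2\pi^n}\int_\R|\sigma|^{n-1}\int\!\!\int e^{2i\sigma b\cdot(x-w)}\,\Phi(w,b)\,db\,dw\,d\sigma .
\]
Substituting $\lambda=-2\sigma|x-w|$, we obtain
\begin{equation}\label{eq:I}
I_\Phi(x)=\int_\Omega A_\Phi\Big(w,\frac{x-w}{|x-w|}\Big)\frac{dw}{|x-w|^n},\qquad
A_\Phi(w,\theta)=\frac1{2(2\pi)^n}\int_\R|\lambda|^{n-1}\widehat\Phi(w,\lambda\theta)\,d\lambda .
\end{equation}
The function $A_\Phi$ is continuous, even in $\theta$, and compactly supported. It vanishes to infinite order as $w\to\pa\Omega$. So the integrand in \eqref{eq:I} is $O((1+|x|)^{-n})$, and the changes in the order of integration here and below are justified. Fourier inversion in polar coordinates gives $\int_SA_\Phi(w,\theta)\,d\theta=\Phi(w,0)$. Therefore, if $\mu$ is isotropic,
\begin{equation}\label{eq:key}
\int I_\Phi\,d\mu=\frac12\int_\Omega\rho(w)\,\Phi(w,0)\,dw .
\end{equation}

For $f\in\D$ take $\Phi(w,b)=f(w+b/2)\overline{f(w-b/2)}$, so that $\widehat\Phi$ is the Wigner transform of $f$. This $\Phi$ is supported in $\Ob\times\R^n$ because $\Omega$ is convex. Since $|x-w-b/2|^2-|x-w+b/2|^2=-2b\cdot(x-w)$, the identity \eqref{eq:planch} gives
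\begin{equation}\label{eq:wigner}
2\int_0^\infty|(\U f)(x,t)|^2\,\frac{dt}t=I_\Phi(x).
\end{equation}
Together with \eqref{eq:key} this proves \eqref{eq:iso}, and hence \eqref{eq:inv}.

Next let $f\in C_0^\infty(\Omega)$ and $(y_0,r_0)\in X$. Let $g(y,z)$ be a test function supported near $(y_0,|y_0|^2+r_0)$, and put
\[
\Psi(b,c)=\int f(y')\,g(y'+b,|y'|^2+c)\,dy' .
\]
By \eqref{eq:flat},
\[
\int(\B_\mu\U f)(y,z-|y|^2)\,g(y,z)\,dy\,dz=\frac1{2\pi^n}\int\!\!\int_\R|\sigma|^{n-1}\int e^{i\sigma(c-2x\cdot b)}\,\Psi(b,c)\,db\,dc\,d\sigma\,d\mu(x).
\]
If the support of $g$ is small enough, then by the definition of $X$ the function $x\mapsto c-2x\cdot b$ takes both signs on $\Omega$ for every $(b,c)$ in the support of $\Psi$. So this support lies in the image of the submersion
\[
\Omega\times(\R^n\setminus0)\ni(w,b)\mapsto(b,2w\cdot b).
\]
Hence $\Psi\,db\,dc$ is the push-forward of $\Phi\,dw\,db$ for some $\Phi\in C_0^\infty(\Omega\times(\R^n\setminus0))$. The integral above then equals $\int I_\Phi\,d\mu$, which is zero by \eqref{eq:key}. This completes the proof of Proposition \ref{prop:iso}(b).

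To prove Proposition \ref{prop:conc}, let $\Phi$ and $\Phi_\e$ be formed from $f$ and $f_\e$ as in \eqref{eq:wigner}. Then
\[
A_{\Phi_\e}(w',\theta)=\e^{-n}A_\Phi\big((w'-w)/\e,\theta\big),\qquad\int A_\Phi(w',\theta)\,dw'=a_f(\theta).
\]
The stated limit now follows from \eqref{eq:I} and \eqref{eq:wigner}, and $\int_Sa_f\,d\theta=\|f\|^2_{L^2}$ is Plancherel's theorem. Every smooth positive even $\phi$ on $S$ equals $a_f$ for a Schwartz function $f$: take $\hat f(\xi)=\chi(|\xi|)\,\phi(\xi/|\xi|)^{1/2}$ with a suitably normalized $\chi\in C_0^\infty(0,\infty)$. The map $f\mapsto a_f$ is continuous from the Schwartz space to $C(S)$, so the density assertion follows.

Finally, if \eqref{eq:iso} holds on $C_0^\infty(\Omega)$, apply it to $f_\e$ and let $\e\to0$. This gives \eqref{eq:isotropy} for $\phi=a_f$, hence for all even continuous $\phi$, which proves Proposition \ref{prop:iso}(c). Note also that for a fixed nonzero $f\ge0$ in $C_0^\infty(\Omega)$, the function \eqref{eq:wigner} is positive and continuous on $\R^n\setminus\Omega$. By \eqref{eq:I} it is asymptotic to $|x|^{-n}a_f(x/|x|)$ at infinity, and $a_f>0$. So for $\mu\ge0$ the identity \eqref{eq:iso} implies \eqref{eq:growth}, as stated after Theorem \ref{thm:two}. \QED

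\end{document}
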